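\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[a4paper,margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PR}{\mathbb P}
\newcommand{\Var}{\mathbb V\mathrm{ar}\,}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal G}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf Dimensioning many-server systems\\ in an arbitrary random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Staffing rules for overdispersed or time-varying arrivals are usually derived, heuristically, from an infinite-server model. This paper proves that the heuristic is correct up to an explicit margin, for arbitrary arrival processes and service times, and without taking any limit. Let $M$ be the infinite-server queue length. The least number of servers that are all busy with probability at most $\eps$ lies, up to one server, between the upper $\eps$-quantile of $M$ and the mean of $M$ beyond that quantile. The underlying upper bound is the best possible in terms of the law of $M$. For time-varying or forecast-driven staffing, the same two quantities enclose the least cost of meeting the target at every instant, and a similar result holds for Markovian networks with arbitrary external arrivals. It follows that Erlang's delay formula is correct within a factor $\e$ for every service-time distribution. For mixed Poisson arrivals in a random environment, we obtain the order of the safety staffing and the decay rate of the delay probability in the fast, slow and intermediate regimes.
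\end{abstract}

\section{Introduction}

Arrival counts in call centers and hospitals depend on the time of day, and they often fluctuate much more than Poisson counts do \cite{KW}. Heemskerk, van Leeuwaarden and Mandjes \cite{HLM} proposed a simple model for this \textit{overdispersion}, in which the rate of a Poisson process is drawn anew every $\Delta$ time units. They analyzed the infinite-server system fed by this process. The practical aim of such an analysis is \textit{dimensioning}: finding the number of servers that a finite system needs. They left that problem open for both static and time-varying input, along with the extension to general service times.

The usual way to pass from infinitely many servers to finitely many is a heuristic. One computes the law of the number $M$ of jobs in the infinite-server system, and picks the number of servers $s$ so that $\PR(M\ge s)$ is small. This idea underlies staffing methods for time-varying demand \cite{JMMW}, for real-time forecasts \cite{W99}, for networks \cite{MW,YM} and for overdispersed arrivals \cite{HKM,HMM,HHZZ}. It errs on the unsafe side. Jobs that wait stay longer, so $\PR(M\ge s)$ is only a \textit{lower} bound on the probability that all servers are busy. A guarantee requires an upper bound.

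The upper bounds that we know of are tied to special input. For renewal arrivals in the regime of Halfin and Whitt \cite{HW}, the scaled stationary queue length is tight \cite{GG}, and it converges if the service law is smooth and has more than three moments \cite{AR}. Goldberg \cite{Go} bounds the delay probability in this regime in terms of three moments, and the non-asymptotic bounds of Li and Goldberg \cite{LG} also depend on higher moments. For overdispersed arrivals, heavy-traffic approximations have been derived for a discrete-time bulk-service queue \cite{MJLZ}. Even for the M/G/$s$ queue, Chawla et al.\ \cite{CDHKMS} list the following question as open: is there a universal constant $C$ such that an offered load of at most $s-C\sqrt{s\log(1/\eps)}$ gives a delay probability of at most $\eps$, whatever the service law?

The objective of this paper is an upper bound that requires no model for the input at all. To state it, let $Z$ be a random variable on $\{0,1,\ldots\}$ with finite mean, let $\eps\in(0,1)$, and define
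\begin{equation}\label{vc}
v_\eps(Z):=\min\{k\ge0:\PR(Z>k)\le\eps\},\qquad c_\eps(Z):=v_\eps(Z)+\frac{\E(Z-v_\eps(Z))^+}{\eps}.
\end{equation}
These are the \textit{value-at-risk} and the \textit{conditional value-at-risk} of $Z$. The second is the mean of $Z$ over its largest outcomes of total probability $\eps$, and it equals $\min_x\{x+\E(Z-x)^+/\eps\}$ \cite{RU}. If $Z$ is nearly normal and $\eps=0.01$, they lie $2.33$ and $2.67$ standard deviations above the mean.\\

\noindent\textbf{Contributions.} In Section \ref{sec:static} we consider any stationary input, with arbitrary dependence among arrival epochs and service times, and any discipline that does not idle. We show that the least number $s^\star$ of servers that are all busy with probability at most $\eps$ satisfies
\begin{equation}\label{main}
v_\eps(M)+1\ \le\ s^\star\ \le\ c_\eps(M)+1 .
\end{equation}
The bound behind the right-hand side cannot be improved for any law of $M$. It implies that every Chernoff bound for the infinite-server system holds unchanged for the finite one, which answers the question of \cite{CDHKMS} with the optimal constant $C=\sqrt2$. If the tail of $M$ is log-concave, the two systems reach level $s$ with the same probability up to a factor $\e$.

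In Section \ref{sec:time} we drop stationarity. Staffing may now vary in time and respond to forecasts, and the target has to be met \textit{at every instant}. The least expected number of server hours then lies between the time integrals of the two sides of \eqref{main}. Section \ref{sec:net} extends this to networks with exponential service times, feedback and arbitrary external arrivals. In Section \ref{sec:env} we return to the random environment of \cite{HLM}, now with finitely many servers, general service times and a trend. We find that the trichotomy of \cite{HLM} governs both the safety staffing and the large deviations of the delay probability.

The proofs are short, and rest on a pathwise maximal inequality. It is modeled on the inequalities of Hardy and Littlewood \cite{HL} and of Hopf \cite{Ga}, whose connection with the single-server recursion is classical \cite{BB}. Conservation of work was used to bound multi-server queues by Sobel \cite{So}. The step that we believe to be new is to combine conservation of work with the infinite-server \textit{lower} bound, which turns the latter into an upper bound.

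\section{Static dimensioning}\label{sec:static}

We first introduce the model and derive the pathwise inequality. In Section \ref{ss:stat} we apply it to stationary input, and in Section \ref{ss:sharp} we show that the result is sharp.

\subsection{A maximal inequality}

Job $i$ arrives at time $A_i$, where $0\le A_1\le A_2\le\cdots$, and requires $S_i\in(0,\infty)$ units of service. The sequence $(A_i,S_i)$ is called the \textit{input}. Its law is arbitrary, except that the expected number of arrivals in a bounded interval is finite. With infinitely many servers, the number of jobs present at time $t$ is
\[
M(t):=\#\{i:A_i\le t<A_i+S_i\}.
\]
The finite system starts empty and has $s(t)\ge1$ servers at time $t$. A job is served at unit rate by at most one server at a time, and it leaves when it has received $S_i$ units. Let $X(t)$ be the number of jobs present and $B(t)$ the number in service; all processes are assumed jointly measurable. We only require that the discipline does not idle:
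\[
B(t)\ge\min\{X(t),s(t)\}.
\]
The order of service is thus free, and service may be preempted and resumed. A server whose shift ends may finish its job or hand it over. We call the system \textit{congested} at time $t$ if $X(t)\ge s(t)$.

Job $i$ cannot leave before $A_i+S_i$, and by time $T$ it has received at most $\min\{S_i,(T-A_i)^+\}$ units of service. Hence, for all $t$ and $T$,
\begin{equation}\label{two}
X(t)\ge M(t),\qquad \int_0^TB(t)\dd t\le\int_0^TM(t)\dd t .
\end{equation}
So the finite system works at least as hard as the infinite one whenever it is not congested, yet it does no more work in total. Congestion must therefore occur mainly when $M(t)$ is large. The next lemma makes this precise.

\begin{lemma}[Maximal inequality]\label{lem:max}
Let $x(\cdot)$ and $\ell(\cdot)$ be locally integrable, possibly random, with $x(t)\le\ell(t)\le s(t)$. On every sample path, and for every $T$,
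\[
\int_0^T\big(\ell(t)-x(t)\big)\,1_{\{X(t)\ge\ell(t)\}}\dd t\le\int_0^T\big(M(t)-x(t)\big)^+\dd t .
\]
\end{lemma}
\begin{proof}
If $X(t)\ge\ell(t)$, then $B(t)\ge\ell(t)$. Otherwise $B(t)=X(t)\ge M(t)$. Suppressing $t$, we obtain
\[
B-M\ \ge\ (\ell-M)1_{\{X\ge\ell\}}\ \ge\ (\ell-x)1_{\{X\ge\ell\}}-(M-x)^+ .
\]
By \eqref{two}, the integral of the left-hand side is at most zero.
\end{proof}

The lemma remains true if jobs may abandon or be blocked before their service starts. Indeed, the proof applies with $M(t)$ restricted to the jobs that do not, and this restriction only lowers the right-hand side.\\

\noindent\textbf{Averages over jobs.} Lemma \ref{lem:max} concerns the fraction of \textit{time} with congestion. For non-Poisson arrivals this may differ from the fraction of \textit{jobs} that wait, for which there is a companion inequality. Take $n$ jobs and a constant number $s$ of servers. Let $d_1\le\cdots\le d_n$ be the ordered infinite-server departure times $A_i+S_i$, and put $\xi_i:=d_{i-s}-A_i$ for $i>s$. Note that $\xi_i>0$ precisely when job $i$ finds at least $s$ earlier jobs in the infinite-server system.

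\begin{prop}\label{prop:jobs}
Under first-come-first-served {\sc(fcfs)}, the number $n_w$ of jobs that wait satisfies
\[
\#\{i>s:\xi_i>0\}\ \le\ n_w\ \le\ \inf_{b>0}\ \frac1b\sum_{i>s}(\xi_i+b)^+ .
\]
\end{prop}
\begin{proof}
Let $W_i$ be the waiting times and $d'_1\le\cdots\le d'_n$ the ordered departure times of the finite system. Then $d'_j\ge d_j$ and $\sum_j(d'_j-d_j)=\sum_iW_i$. The first $s$ jobs do not wait. Job $i>s$ starts as soon as it has arrived and $i-s$ of its predecessors have left, and neither it nor any later job has left by then. Therefore
\[
W_i=(d'_{i-s}-A_i)^+=(\xi_i+d'_{i-s}-d_{i-s})^+,
\]
which gives the lower bound. Summing over the jobs that wait yields $\sum_iW_i\le\sum_{i:W_i>0}\xi_i+\sum_iW_i$. Hence $\sum_{i:W_i>0}\xi_i\ge0$, so that $b\,n_w\le\sum_{i:W_i>0}(\xi_i+b)$.
\end{proof}

\subsection{Stationary input}\label{ss:stat}

Suppose now that the input is the restriction to $[0,\infty)$ of a stationary marked point process on $\mathbb R$. Let $M$ be the stationary infinite-server queue length, and assume that the \textit{offered load} $R:=\E M$ is finite. For a constant number $s$ of servers, define
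\[
\pi(s):=\limsup_{T\to\infty}\frac1T\int_0^T\PR(X(t)\ge s)\dd t,\qquad
h(\ell):=\inf_{x<\ell}\frac{\E(M-x)^+}{\ell-x}\le 1 .
\]
Under {\sc fcfs}, $X(t)$ increases stochastically to its stationary version \cite{Lo,BB}, so $\pi(s)$ is the stationary probability that all servers are busy. For Poisson arrivals this is also the delay probability. The function $h$ is the tail of the Hardy--Littlewood transform of $M$ \cite{HL,BD}.

\begin{thm}[Static dimensioning]\label{thm:static}
For every stationary input, every non-idling discipline and every $s\ge1$,
\[
\PR(M\ge s)\ \le\ \pi(s)\ \le\ h(s).
\]
Consequently $s^\star:=\min\{s\ge1:\pi(s)\le\eps\}$ satisfies \eqref{main} for every $\eps\in(0,1)$.
\end{thm}
\begin{proof}
The process $M(t)$ differs from its stationary version only by the jobs that arrived before time $0$ and are still present. There are finitely many of these, and they eventually leave. So $M(t)$ is stochastically at most $M$ and converges to it in distribution. The lower bound now follows from $X(t)\ge M(t)$. Taking expectations in Lemma \ref{lem:max}, with constant $x<\ell\le s$, gives
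\begin{equation}\label{levels}
\frac1T\int_0^T\PR(X(t)\ge\ell)\dd t\le h(\ell)\qquad\text{for all }T>0\text{ and }\ell\le s .
\end{equation}
The upper bound is the case $\ell=s$.

Write $v=v_\eps(M)$ and $c=c_\eps(M)$. If $1\le s\le v$, then $\pi(s)\ge\PR(M>s-1)>\eps$. If $s>c$, then the choice $x=v$ gives $h(s)\le\eps(c-v)/(s-v)\le\eps$.
\end{proof}

The bound $h(s)$ is easy to estimate. The second estimate below is a form of one that is familiar from concentration inequalities \cite{Be}.

\begin{corollary}\label{cor:e}
{\rm(i)} We have $h(\ell)\le\E\,\e^{\theta(M-\ell)}$ for all $\ell$ and all $\theta>0$.

{\rm(ii)} If $H(k):=\PR(M\ge k)$ is log-concave on $\mathbb Z$, then $c_\eps(M)\le v_{\eps/\e}(M)+1$, and
\[
\PR(M\ge s)\ \le\ \pi(s)\ \le\ \e\,\PR(M\ge s).
\]
\end{corollary}
\begin{proof}
For (i), take $x=\ell-1/\theta$ and use $(1+y)^+\le\e^y$.

For (ii) we may assume $H(s)<1$. Log-concavity then gives $H(s+1)<H(s)$ unless both vanish. We exhibit an $x<s$ with
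\begin{equation}\label{ex}
\E(M-x)^+\le\e\,H(s)\,(s-x).
\end{equation}
If $H(s+1)=0$, take $x=s-1$. Otherwise write $H(s+1)/H(s)=1-p$ with $p\in(0,1)$, so that $H(k)\le H(s)(1-p)^{k-s}$ for all $k\in\mathbb Z$. For an integer $n\ge1$,
\begin{equation}\label{geom}
\frac{\E(M-s+n)^+}{n}=\frac1n\sum_{k>s-n}H(k)\le\frac{H(s)}{np(1-p)^{n-1}} .
\end{equation}
Choose $n$ with $1/(n+1)<p\le1/n$. The denominator increases in $p$ on $[0,1/n]$, so it is at least $(n/(n+1))^n\ge1/\e$. This proves \eqref{ex}, and hence $h(s)\le\e H(s)$. For $s=v_{\eps/\e}(M)+1$, inequality \eqref{ex} gives $c_\eps(M)\le x+\E(M-x)^+/\eps\le s$.
\end{proof}

\noindent\textbf{The M/G/$s$ queue.} Here $M$ is Poisson with mean $R<s$, whatever the service law, and its tail is log-concave. The delay probability thus lies in $[H(s),\e H(s)]$ for \textit{every} service law with finite mean. So does Erlang's delay formula, which is the exponential case, and the two therefore differ by at most a factor $\e$. Part (i), with $\e^\theta=s/R$, gives
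\[
\pi(s)\le\exp\big(-s\log(s/R)+s-R\big)\le\exp\big(-(s-R)^2/(2s)\big).
\]
Hence $R\le s-\sqrt{2s\log(1/\eps)}$ implies $\pi(s)\le\eps$, as asked in \cite{CDHKMS}. No smaller constant works. Indeed, for $R=s-C\sqrt{s\log(1/\eps)}$ and $s\to\infty$, the lower bound $H(s)$ tends to a normal tail probability, which is $\eps^{C^2/2+o(1)}$ as $\eps\downarrow0$.

\subsection{Sharpness}\label{ss:sharp}

The upper bound is approached when demand jumps to its peak and then declines slowly, as in the extremal example of \cite{HL}. For Poisson arrivals a different mechanism gets close to it: service times spread over many time scales. Let $\Pi(\cdot)$ denote a unit-rate Poisson process.

\begin{thm}[Sharpness]\label{thm:sharp}
Let the discipline be {\sc fcfs}.

{\rm(i)} Fix any law on $\{0,1,\ldots\}$ with mean in $(0,s)$. The supremum of $\pi(s)$, over stationary ergodic inputs with unit service times for which $M$ has this law, equals $h(s)$.

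{\rm(ii)} In the M/G/$s$ queue with offered load $R<s$, the supremum of $\pi(s)$ over service laws is at least $\PR(\sup_{u\le R}(\Pi(u)-u)>s-R)$.
\end{thm}
\begin{proof}
(i) Let $q(u):=v_u(M)$ for $u\in(0,1)$. This function is nonincreasing, and it maps a uniform variable to one with the law of $M$. Let $U,U'$ be independent and uniform on $(0,1)$, let $\omega\in(0,1)$ be irrational, and let $u_k$ be the fractional part of $U+k\omega$. At time $U'+k$, for $k\in\mathbb Z$, a batch of $q(u_k)$ jobs arrives. This input is stationary and ergodic, and $M$ has the required law.

If $\PR(M>s)=0$, then $x=s-1$ gives $h(s)\le\PR(M\ge s)$, and we are done. Otherwise the concave function $F(p):=\int_0^p(q(u)-s)\dd u$ is positive on an interval $(0,p_0)$, with $p_0<1$ and $F(p_0)=0$. For $x=q(p_0)<s$ we have $\E(M-x)^+=p_0(s-x)$, so $h(s)\le p_0$.

The number $X_k$ of jobs present between batches $k$ and $k+1$ satisfies $X_k=q(u_k)+(X_{k-1}-s)^+$. Let $k\ge1/\omega$, and let $j\le k$ be the last index with $u_j<\omega$. If $u_k+\omega\le1$, then monotonicity of $q$ gives
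\[
X_k-s\ \ge\ \sum_{i=j}^k(q(u_i)-s)\ \ge\ \frac{F(u_k+\omega)-F(u_j)}{\omega}.
\]
Fix $\eta>0$. For small $\omega$, the right-hand side is positive whenever $u_k\in[\eta,p_0-2\eta]$. Hence $\pi(s)\ge p_0-3\eta\ge h(s)-3\eta$.

(ii) Fix an integer $n$ and a large $b$. Split the jobs into $n$ classes, each with offered load $R/n$, and give class $k$ the service time $b^{2(n-k)}$. Consider the stationary system at time $0$. Let $N_k$ be the number of jobs of classes $1,\ldots,k$ in the infinite-server system. For every $b$, the vector $(N_k)_k$ is distributed as $(\Pi(kR/n))_k$.

For $k<n$, consider the window $(-w,0]$ with $w=b^{2(n-k)-1}$. With probability at least $1-R/b$, no job of class at most $k$ arrives in it. The work $V$ that the other classes bring in it has mean $(1-k/n)Rw$ and variance at most $Rw^2/b$.

Suppose that no job of class at most $k$ arrives in the window and that $X(0)<s$. The $N_k$ long jobs start before any job from the window does, and they are still in service at time $0$. So the jobs from the window have used at most $s-N_k$ servers at a time. None of them is waiting at time $0$, so their unfinished work is at most $sw/b$. Therefore $V/w\le s-N_k+s/b$.

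By Chebyshev's inequality, the event $\{X(0)<s,\ N_k+(1-k/n)R>s\}$ thus has vanishing probability as $b\to\infty$. For $k=n$ this event is empty, by \eqref{two}. The supremum of $\pi(s)$ is consequently at least $\PR(\max_k(\Pi(kR/n)-kR/n)>s-R)$. Now let $n\to\infty$.
\end{proof}

For geometric $M$, the infimum defining $h(s)$ is attained at an integer $x\ge0$, where \eqref{geom} is an equality. Moreover, $\max_n np(1-p)^{n-1}\to1/\e$ as $p\downarrow0$. By part (i), the factor $\e$ in Corollary \ref{cor:e} is therefore optimal.

In part (ii), take $s=\lceil R+\beta\sqrt R\,\rceil$ and let $R\to\infty$. By Donsker's theorem and the reflection principle, the bound tends to twice the limit of $\PR(M\ge s)$. So even for Poisson arrivals, the factor $\e$ cannot be replaced by anything below $2$.

\section{Time-varying dimensioning}\label{sec:time}

We now allow arbitrary input on a horizon $[0,T)$, and let the staffing level depend on time and on forecasts. Let the $\sigma$-field $\G_t$ describe what is known when the level for time $t$ has to be fixed. It may be trivial, which is the setting of \cite{JMMW,FMMW}, or it may contain the arrivals or the environment up to an earlier time, as in \cite{W99}. We assume that $\G_t$ does not depend on the staffing, and that it is constant on each of finitely many intervals $[t',t'')$ that partition $[0,T)$. We also assume that the evolution of the system before time $t$ does not depend on staffing levels from $t$ on.

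A \textit{schedule} is a process $s(t)\in\{1,2,\ldots\}$ such that $s(t)$ is $\G_t$-measurable. It is \textit{feasible} if
\[
\PR(X(t)\ge s(t)\,|\,\G_t)\le\eps\quad\text{a.s., for every }t\in[0,T).
\]
Its cost is $\E\int_0^Ts(t)\dd t$. Let $v(t)$ and $c(t)$ be given by \eqref{vc} for the conditional law of $M(t)$ given $\G_t$.

\begin{thm}[Time-varying dimensioning]\label{thm:time}
For every input and every non-idling discipline, the following hold.

{\rm(i)} Every feasible schedule satisfies $s(t)\ge v(t)+1$ a.s., for every $t$.

{\rm(ii)} The infimum $C^\star$ of the cost over feasible schedules satisfies
\[
\E\int_0^T(v(t)+1)\dd t\ \le\ C^\star\ \le\ \E\int_0^T(c(t)+1)\dd t .
\]

{\rm(iii)} Every schedule of finite cost with $s(t)\ge c(t)$ meets the target on weighted average:
\[
\E\int_0^T(s(t)-v(t))\,1_{\{X(t)\ge s(t)\}}\dd t\ \le\ \eps\,\E\int_0^T(s(t)-v(t))\dd t .
\]
\end{thm}

The schedule in part (iii) is computed from the infinite-server system alone, and it may be rounded up to fit shifts. For part (ii), we staff at a quantile of the \textit{actual} queue length, which is the idea of the iterative algorithm of Feldman et al.\ \cite{FMMW}. The next lemma shows that this cannot be expensive: staffing above $c(t)$ would make the finite system work harder than the infinite one. We allow $X<M$ in the lemma, for use in Section \ref{sec:net}.

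\begin{lemma}\label{lem:quant}
Let $M$ and $X\le Y$ be integrable random variables on $\{0,1,\ldots\}$, and let $\G$ be a $\sigma$-field. Put $y:=v_\eps(Y\,|\,\G)$ and $c:=c_\eps(M\,|\,\G)$. Then
\[
\E\big[\min\{X,y\}-M\big]\ \ge\ \eps\,\E[y-c]-\E(M-X)^+-\E[Y-X].
\]
\end{lemma}
\begin{proof}
The variables $y$ and $c$ are integrable, being at most $\E[Y|\G]/\eps$ and $\E[M|\G]/\eps$. We have $\PR(Y>y\,|\,\G)\le\eps\le\PR(Y\ge y\,|\,\G)$. So there is a $\G$-measurable $\chi\in[0,1]$ such that $w:=1_{\{Y>y\}}+\chi1_{\{Y=y\}}$ satisfies $\E[w\,|\,\G]=\eps$. We claim that
\[
\min\{X,y\}-M\ \ge\ w(y-M)-(M-X)^+-(Y-X).
\]
If $Y<y$, then $w=0$ and the left-hand side is $X-M$, so the claim holds. If $Y=y$, then the left-hand side is $(y-M)-(Y-X)$, and $(1-w)(y-M)\ge-(M-X)^+$ because $y\ge X$. If $Y>y$, then $w=1$ and $\min\{X,y\}\ge y-(Y-X)$.

Finally, with $v:=v_\eps(M\,|\,\G)$, we have $w(y-M)\ge w(y-v)-(M-v)^+$. The conditional mean of the right-hand side is $\eps(y-v)-\eps(c-v)=\eps(y-c)$.
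\end{proof}

\begin{proof}[Proof of Thm.\ \ref{thm:time}]
Part (i) and the lower bound in (ii) follow from $X(t)\ge M(t)$. For (iii), apply Lemma \ref{lem:max} with $\ell=s$ and $x=v$, and use $\E[(M(t)-v(t))^+\,|\,\G_t]=\eps(c(t)-v(t))$.

For the upper bound in (ii), take a grid $0=t_0<t_1<\cdots<t_n=T$ of mesh at most $\tau$ such that $\G_t$ is constant on each $I_k:=[t_k,t_{k+1})$. We define the schedule recursively. Suppose it has been fixed before $t_k$, and let $Y_k$ be $X(t_k-)$ plus the number of arrivals in $I_k$. This variable does not depend on the staffing in $I_k$. Put
\[
s(t):=v_\eps(Y_k\,|\,\G_{t_k})+1\qquad\text{for }t\in I_k .
\]
Since $X(t)\le Y_k$ on $I_k$, the schedule is feasible. We have $B(t)\ge\min\{X(t),s(t)-1\}$ and $X(t)\ge M(t)$, so Lemma \ref{lem:quant} gives
\[
\eps\,\E[s(t)-1-c(t)]\ \le\ \E[B(t)-M(t)]+\E[Y_k-X(t)],\qquad t\in I_k .
\]
Integrate over $[0,T)$. The first term on the right contributes at most zero, by \eqref{two}. The difference $Y_k-X(t)$ counts the arrivals in $(t,t_{k+1})$ and the departures in $[t_k,t]$, so each job is counted for at most $2\tau$ time units. With $K$ the number of arrivals in $[0,T)$, we conclude that
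\[
\E\int_0^Ts(t)\dd t\ \le\ \E\int_0^T(c(t)+1)\dd t+\frac{2\tau\,\E K}{\eps}.
\]
Let $\tau\downarrow0$.
\end{proof}

Parts (i) and (ii) also locate the good schedules. A feasible schedule whose cost is within $\eta$ of $C^\star$ differs from the infinite-server rule $v(t)+1$ by at most $\E\int_0^T(c(t)-v(t))\dd t+\eta$ expected server hours.

\section{Networks}\label{sec:net}

In a network the first inequality in \eqref{two} fails, because jobs that are held up at one station are missing at the next. We show that, for exponential service times, the number of missing jobs is controlled by the infinite-server network.

There are $J$ stations, all initially empty. Service times at station $j$ are exponential with rate $\mu_j$. Jobs are routed according to a substochastic matrix $P=(p_{ij})$ with spectral radius below $1$. The external arrivals are arbitrary and independent of service and routing, and their number $K$ in $[0,T)$ has finite mean. Station $j$ follows a deterministic schedule $s_j(t)\in\{1,2,\ldots\}$, holds $X_j(t)$ jobs, and serves $B_j(t)=\min\{X_j(t),s_j(t)\}$ of them.

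The schedules are feasible if $\PR(X_j(t)\ge s_j(t))\le\eps$ for all $j$ and all $t\in[0,T)$. For a vector-valued function $f$, write
\[
\langle f\rangle:=\sum_{j=1}^J\mu_j\int_0^Tf_j(t)\dd t .
\]
We take as cost the total service capacity $\langle s\rangle$. Let $M_j(t)$ be the content of station $j$ in the infinite-server network. Let $L$ be the largest row sum of $(I-P)^{-1}$, that is, the largest expected number of visits that a job makes. Assume that $2L\eps<1$, and put
\[
v_j(t):=v_\eps(M_j(t)),\qquad c_j(t):=c_\eps(M_j(t)),\qquad v'_j(t):=v_{2L\eps}(M_j(t)).
\]

\begin{thm}[Networks]\label{thm:net}
The infimum $C^\star$ of the cost over feasible schedules satisfies
\[
\langle v'-(c-v')\rangle\ \le\ C^\star\ \le\ \langle v+1+L(c-v)\rangle .
\]
\end{thm}

For nearly normal $M_j(t)$ and small $\eps$, both bounds correspond to a safety margin of $z+O(L/z)$ standard deviations, where $z$ is the upper $\eps$-quantile of the standard normal law. The proof uses the following coupling.

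\begin{lemma}\label{lem:net}
For any schedules, $\langle\E B\rangle\le\langle\E M\rangle$. Moreover, the two networks can be coupled so that $D_j:=(M_j-X_j)^+$ satisfies
\[
\langle\E D\rangle\le(L-1)\,\langle f\rangle,\qquad\text{where }f_j:=\E\big[(M_j-s_j)^+1_{\{X_j\ge s_j\}}\big].
\]
\end{lemma}
\begin{proof}
The quantities $\langle\E B\rangle$ and $\langle\E M\rangle$ are the expected numbers of service completions by time $T$. If each job carries its own route and service times, it completes each visit no earlier in the finite network than in the infinite one. This proves the first claim, which involves marginal laws only.

For the second claim we use another construction. Give both networks the same external arrivals. Give station $i$ an independent Poisson process on $[0,T)\times(0,\infty)$ with intensity $\mu_i$, each point of which carries a destination drawn from row $i$ of $P$. A point $(t,u)$ moves a job from $i$ to that destination in the finite network if $u\le\min\{X_i(t-),s_i(t)\}$, and in the infinite network if $u\le M_i(t-)$.

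Moves made in both networks leave $D$ unchanged. A move made only in the finite network requires $X_i>M_i$, so it increases no coordinate of $D$. Moves from $i$ made only in the infinite network occur at rate $\mu_i(M_i-B_i)^+$. Such a move lowers $D_i$ by one if $D_i>0$, and then raises $D_j$ by at most one if its destination is $j$. Define the row vectors $g$ and $g'$ by
\[
g_i:=\mu_i\int_0^T\E\big[(M_i-B_i)^+1_{\{D_i>0\}}\big]\dd t,\qquad
g'_i:=\mu_i\int_0^T\E\big[(M_i-B_i)^+1_{\{D_i=0\}}\big]\dd t .
\]
Then $0\le\E D_j(T-)\le\sum_i(g_i+g'_i)p_{ij}-g_j$, that is, $g(I-P)\le g'P$. Multiplying by the nonnegative matrix $(I-P)^{-1}$ gives $g\le g'((I-P)^{-1}-I)$. Hence $\sum_ig_i\le(L-1)\sum_ig'_i$.

Since $D_i\le(M_i-B_i)^+$, we have $\langle\E D\rangle\le\sum_ig_i$. If $D_i=0$ and $M_i>B_i$, then $X_i\ge M_i>s_i=B_i$. Hence $\sum_ig'_i\le\langle f\rangle$.
\end{proof}

\begin{proof}[Proof of Thm.\ \ref{thm:net}]
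We work with the coupling just constructed.

\vspace{2mm}\noindent{\it 1. Upper bound.} Take a grid of mesh at most $\tau$, with intervals $I_k=[t_k,t_{k+1})$. Let $Z_k$ be the number of external arrivals in $I_k$ plus the number of points of the $J$ Poisson processes in $I_k\times(0,K]$. Whatever the staffing, $Y_{jk}:=X_j(t_k-)+Z_k$ satisfies $0\le Y_{jk}-X_j(t)\le2Z_k$ on $I_k$. Recursively, define
\[
s_j(t):=\max\{v_\eps(Y_{jk}),\,v_j(t)\}+1,\qquad t\in I_k .
\]
These schedules are feasible, and on $I_k$ we have
\begin{equation}\label{netstep}
\eps\,(s_j-1-c_j)\ \le\ \E[B_j-M_j]+\E D_j+2\,\E Z_k .
\end{equation}
If the maximum equals $v_\eps(Y_{jk})$, this follows from Lemma \ref{lem:quant}. If it equals $v_j$, it follows from $B_j-M_j\ge-D_j-(M_j-v_j)^+$.

Multiply \eqref{netstep} by $\mu_j$, integrate, and sum over $j$. The last term contributes $O(\tau)$, because $\sum_k\E Z_k=(1+T\sum_i\mu_i)\,\E K$. As $s_j\ge v_j$, we have $f_j\le\eps(c_j-v_j)$. Lemma \ref{lem:net} now gives $\langle s-1-c\rangle\le(L-1)\langle c-v\rangle+O(\tau)$. Let $\tau\downarrow0$.

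\vspace{2mm}\noindent{\it 2. Lower bound.} Take any feasible schedules, and put $x_j:=(v'_j-s_j)^+$. On the event $\{X_j<s_j\}$ we have $(M_j-s_j)^+\le D_j$. So Lemma \ref{lem:net} gives
\[
\langle\E(M-s)^+\rangle\le\langle f\rangle+\langle\E D\rangle\le L\langle f\rangle .
\]
Since $\PR(M_j\ge v'_j)\ge2L\eps$, the left-hand side is at least $2L\eps\langle x\rangle$. On the other hand, $(M_j-s_j)^+\le x_j+(v_j-v'_j)+(M_j-v_j)^+$, so feasibility gives $f_j\le\eps(x_j+c_j-v'_j)$. Therefore $\langle x\rangle\le\langle c-v'\rangle$. The claim follows from $s\ge v'-x$.
\end{proof}

\section{Scaling limits in a random environment}\label{sec:env}

We return to a single station, and apply the results to the arrival process of \cite{HLM}. Time is divided into slots of length $\delta:=\Delta N^{-\alpha}$, where $\alpha>0$. In slot $j$, jobs arrive as a Poisson process with rate $N(\bar\lambda(t)+\Lambda_j)$. The trend $\bar\lambda\ge0$ is bounded and measurable. The $\Lambda_j$ are i.i.d.\ copies of a random variable $\Lambda\ge0$ with $0<\Var\Lambda<\infty$. Service times are i.i.d.\ and independent of the arrivals, with tail $\bar G$ and finite mean $\E S$.

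In the \textit{time-varying case} the slots are fixed and the schedules are deterministic. In the \textit{stationary case} $\bar\lambda=0$, the slots are shifted by an independent uniform offset, and the discipline is {\sc fcfs}.

Given the offset, $M(t)$ is mixed Poisson with random parameter $N\kappa$, where
\begin{equation}\label{kappa}
\kappa=m(t)+\sum_jw_j(\Lambda_j-\E\Lambda),\qquad m(t):=\int_0^t(\bar\lambda(t-u)+\E\Lambda)\,\bar G(u)\dd u .
\end{equation}
Here $w_j\le\delta$ is the integral of $\bar G(u)$ over those ages $u\in[0,t]$ that correspond to slot $j$. The stationary case is obtained by admitting all ages $u\ge0$; we then write $m=\E\Lambda\,\E S$. As $N\to\infty$, the step function with values $w_j/\delta$ converges in $L^1$ and $L^2$ to $\bar G$ restricted to the relevant ages, uniformly in the offset.\\

\noindent\textbf{Pre-limit results.} Thms.\ \ref{thm:static} and \ref{thm:time} apply for every $N$. Suppose, for instance, that $\Lambda$ has a log-concave density. Then each slot contributes a mixed Poisson variable with log-concave probabilities, because $k\mapsto\int_0^\infty x^kf(x)\dd x/k!$ is log-concave for every integrable log-concave $f$ \cite{KPB}. Log-concavity is preserved by convolution and by passing to tails. In the time-varying case, Corollary \ref{cor:e} therefore gives
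\[
\int_0^T\big(v_\eps(M(t))+1\big)\dd t\ \le\ C^\star\ \le\ \int_0^T\big(v_{\eps/\e}(M(t))+2\big)\dd t .
\]

In the stationary case we can also treat the fraction of jobs that wait. With $\Lambda_0$ the rate variable of the slot containing time $0$, this fraction is $\pi^\circ(s):=\E[\Lambda_01_{\{X(0)\ge s\}}]/\E\Lambda$.

\begin{lemma}\label{lem:palm}
Let $\hat\Lambda$ be the size-biased version of $\Lambda$, and let $\zeta$ be mixed Poisson with random parameter $N\delta\hat\Lambda$. Then $\PR(M\ge s)\le\pi^\circ(s)\le\E\,h(s-\zeta)$.
\end{lemma}
\begin{proof}
The function $\PR(M(0)\ge s\,|\,\Lambda_0)$ is nondecreasing in $\Lambda_0$, so it is nonnegatively correlated with $\Lambda_0$. This gives the lower bound.

For the upper bound, let $\zeta'$ be the number of arrivals in the whole current slot, and $X'$ the number of jobs from earlier slots present at time $0$. Then $X'\le X(0)\le X'+\zeta'$. Under {\sc fcfs}, $X'$ is determined by the offset and the earlier slots, so it is independent of $(\Lambda_0,\zeta')$. By \eqref{levels}, $\PR(X'\ge\ell)\le h(\ell)$ for $\ell\le s$. Finally, weighting by $\Lambda_0/\E\Lambda$ turns the law of $\zeta'$ into that of $\zeta$.
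\end{proof}

\subsection{Central limit regime}

Let $\gamma:=\max\{1,2-\alpha\}$ and
\[
\sigma^2(t):=m(t)\,1_{\{\alpha\ge1\}}+\Delta\,\Var\Lambda\int_0^t\bar G(u)^2\dd u\;1_{\{\alpha\le1\}} .
\]
In the stationary case we write $\sigma^2$ for its value at $t=\infty$. Let $z_\eps$ be the upper $\eps$-quantile of the standard normal law, $\varphi$ the standard normal density, and $\bar z_\eps:=\varphi(z_\eps)/\eps$.

\begin{thm}[Safety staffing]\label{thm:clt}
As $N\to\infty$, all limit points of
\[
\frac{s^\star-Nm}{N^{\gamma/2}\,\sigma}\quad\text{(stationary case)},\qquad
\frac{C^\star-N\int_0^Tm(t)\dd t}{N^{\gamma/2}\int_0^T\sigma(t)\dd t}\quad\text{(time-varying case)}
\]
lie in $[z_\eps,\bar z_\eps]$. The same is true if $s^\star$ is defined through $\pi^\circ$ instead of $\pi$.
\end{thm}
\begin{proof}
Fix $t\in(0,T)$, or take the stationary case. We have $\delta^{-1}\sum_jw_j^2\to\int\bar G^2>0$ and $w_j\le\delta$. By Lindeberg's theorem, $\delta^{-1/2}(\kappa-m(t))$ is therefore asymptotically normal with variance $\Var\Lambda\int\bar G^2$. In particular, $\kappa\to m(t)$ in probability. So, conditionally on $\kappa$, the variable $N^{-1/2}(M(t)-N\kappa)$ is asymptotically normal with variance $m(t)$. Adding the two parts shows that $N^{-\gamma/2}(M(t)-Nm(t))$ is asymptotically normal with variance $\sigma^2(t)$.

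Moreover, $\Var M(t)\le Nm(t)+N^2\delta\,\E S\,\Var\Lambda=O(N^\gamma)$, uniformly in $t$, which gives uniform integrability. Hence
\[
\frac{v_\eps(M(t))-Nm(t)}{N^{\gamma/2}}\to z_\eps\sigma(t),\qquad
\frac{c_\eps(M(t))-Nm(t)}{N^{\gamma/2}}\to\bar z_\eps\sigma(t).
\]
By the Chebyshev and Cauchy--Schwarz inequalities, both ratios are bounded uniformly in $N$ and $t$. The claims for $s^\star$ and $C^\star$ now follow from Thms.\ \ref{thm:static} and \ref{thm:time} and dominated convergence.

For $\pi^\circ$, the lower bound is immediate from Lemma \ref{lem:palm}. Since $\E\zeta=O(N^{1-\alpha})=o(N^{\gamma/2})$, there is a sequence $k=o(N^{\gamma/2})$ with $\PR(\zeta>k)\to0$. Take $s=\lceil Nm+\beta\sigma N^{\gamma/2}\rceil$ with $\beta>\bar z_\eps$. Choosing $x=v_\eps(M)$ in the definition of $h$, we get
\[
\limsup_{N\to\infty}\pi^\circ(s)\le\limsup_{N\to\infty}h(s-k)\le\eps\,\frac{\bar z_\eps-z_\eps}{\beta-z_\eps}<\eps .\qedhere
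\]
\end{proof}

For $\eps<\frac12$, the safety staffing is thus of order $\sqrt N$ if $\alpha\ge1$, and of order $N^{1-\alpha/2}$ if $\alpha<1$. Since $\bar z_\eps/z_\eps\to1$ as $\eps\downarrow0$, its constant is determined as well when the target becomes strict.

\subsection{Large deviations}

Consider the stationary case, and assume that $\psi(x):=\log\E\,\e^{x\Lambda}$ is finite for all $x$. Put $r_N:=N^{\min\{1,\alpha\}}$ and
\[
\Psi(\theta):=\begin{cases}
m(\e^\theta-1)&\text{if }\alpha>1;\\[1mm]
\Delta^{-1}\int_0^\infty\psi\big(\Delta(\e^\theta-1)\bar G(u)\big)\dd u&\text{if }\alpha=1;\\[1mm]
\Delta^{-1}\int_0^\infty\psi\big(\Delta\theta\,\bar G(u)\big)\dd u&\text{if }\alpha<1 .
\end{cases}
\]

\begin{thm}[Decay of the delay probability]\label{thm:ld}
Let $a>m$. If $\alpha<1$, assume also that $a<\E S\cdot\operatorname{ess\,sup}\Lambda$. With $s=\lceil Na\rceil$ servers,
\[
\lim_{N\to\infty}\frac{\log\pi(s)}{r_N}=\lim_{N\to\infty}\frac{\log\pi^\circ(s)}{r_N}=-\sup_{\theta>0}\big(\theta a-\Psi(\theta)\big).
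\]
\end{thm}
\begin{proof}
Fix $\theta\in\mathbb R$, and put $\theta_N:=\theta r_N/N$ and $x_N:=N\delta(\e^{\theta_N}-1)$. By \eqref{kappa}, given the offset,
\[
\log\E\,\e^{\theta_NM}=\sum_j\psi(x_Nw_j/\delta).
\]
For $\alpha>1$ we have $x_N\to0$, and the sum is $Nm(\e^\theta-1)+o(N)$. For $\alpha=1$ we have $x_N=\Delta(\e^\theta-1)$, and for $\alpha<1$ we have $x_N\to\Delta\theta$. In these two cases we use that $\psi$ is locally Lipschitz with $\psi(0)=0$, together with the $L^1$ convergence of the step functions. In all three cases, $r_N^{-1}\log\E\,\e^{\theta_NM}\to\Psi(\theta)$, uniformly in the offset.

For $\theta>0$, Corollary \ref{cor:e}(i), Thm.\ \ref{thm:static} and Lemma \ref{lem:palm} bound both $\pi(s)$ and $\pi^\circ(s)$ by $\E\,\e^{\theta_N(M-s)}\,\E\,\e^{\theta_N\zeta}$. The last factor equals $\E[\Lambda\e^{x_N\Lambda}]/\E\Lambda$, which is bounded in $N$. This gives the upper bound.

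For the lower bound, both probabilities are at least $\PR(M>Na)$. The function $\Psi$ is finite and differentiable on $\mathbb R$, so $M/N$ satisfies a large deviations principle with speed $r_N$, by the G\"artner--Ellis theorem \cite{DZ}. Our assumptions say that $\Psi'(0)<a<\Psi'(\infty)$. The rate function is therefore continuous at $a$, where it equals the stated supremum.
\end{proof}

For exponential service times, these are the rates found in \cite{HLM} for the infinite-server system, taken at $t=\infty$. In the coupled model of \cite{HLM}, each arrival places a job in each of $d$ queues. The theorem applies to each queue separately, so the probability that at least one is congested decays at the smallest of the $d$ rates.

\section{Discussion and future research}

The one-dimensional laws of the infinite-server system determine the staffing of the finite system up to the gap between $v_\eps$ and $c_\eps$. This holds for any form of overdispersion and time dependence, so results on infinite-server tails now yield guarantees for finite systems. Lemma \ref{lem:max} and Proposition \ref{prop:jobs} hold on each sample path, and can therefore be applied directly to recorded data, without fitting an arrival model.

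Our results are two-sided bounds, not exact formulas. At a fixed $\eps$, Thm.\ \ref{thm:clt} does not identify the constant within $[z_\eps,\bar z_\eps]$. For the M/G/$s$ queue, the worst ratio of the delay probability to the Poisson tail lies between $2$ and $\e$. We expect that it is $2$, but we have not proved this.

Waiting \textit{times} require more information. In the example of Thm.\ \ref{thm:sharp}(i), the law of $M$ is fixed while the queue grows without bound as $\omega\downarrow0$, provided $\PR(M>s)>0$. It would be interesting to know which temporal features of the infinite-server process suffice to bound the mean waiting time. Another open problem is to extend Thm.\ \ref{thm:net} to general service times, where the coupling of Lemma \ref{lem:net} is not available.

\end{document}
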